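# The sharp growth threshold for multi-spot steady states of Keller–Segel systems with logistic growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct positive multi-spot steady states of the planar $n$-species Keller–Segel system with logistic growth and large chemotactic coefficients. Kong, Wei and Xu treated two species, assuming a positive definite production matrix, a nondegenerate spot configuration and small growth rates. We replace their smallness condition by a strictly weaker eigenvalue condition, and prove that this condition is necessary apart from the case of equality. Our matrix need not be definite, invertible or symmetrizable, and the configuration may be degenerate. Different spots may carry different species, which gives segregated steady states.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain. For $i=1,\dots,n$ we study

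$$
\begin{cases}
\Delta u_i-\chi_i\nabla\cdot(u_i\nabla v_i)+\lambda_iu_i(\bar u_i-u_i)=0&\text{in }\Omega,\\
\Delta v_i-v_i+\sum_ja_{ij}u_j=0&\text{in }\Omega,\\
\partial_{\mathbf n}u_i=\partial_{\mathbf n}v_i=0&\text{on }\partial\Omega,
\end{cases}\tag{1.1}
$$

with $\chi_i=\gamma_i\varepsilon^{-2}$ and $\varepsilon\to0$. The constants $\gamma_i,\lambda_i,\bar u_i,a_{ii}$ are positive, and the other $a_{ij}$ are real. Put $b_{ij}=\gamma_ia_{ij}$.

Let $G$ be the Neumann Green function of $1-\Delta$. Its regular part is $H(x,\xi)=G(x,\xi)+\theta^{-1}\log|x-\xi|$, where $\theta=2\pi$ for $\xi\in\Omega$ and $\theta=\pi$ for $\xi\in\partial\Omega$. For distinct points $\xi_1,\dots,\xi_K$, with corresponding values $\theta_k$, set

$$\mathcal J(\xi)=\sum_k\theta_k^2H(\xi_k,\xi_k)+\sum_{k\ne l}\theta_k\theta_lG(\xi_k,\xi_l).$$

### 1.1 Previous results

Del Pino and Wei [3] constructed spots governed by $\mathcal J$ for one species without growth. Kong, Wei and Xu added logistic growth, first for one species [2] and then for two [1].

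To my knowledge, the best existing result on spots for the system (1.1) is [1, Theorem 1.1]. It takes $n=2$ and gives solutions in which both species concentrate at every spot, under three assumptions:

1. $(a_{ij})$ has positive entries, is positive definite, and satisfies $a_{11}a_{22}\ne a_{12}a_{21}(\gamma_2/\gamma_1)^2$.
2. $\xi$ is a nondegenerate critical point of $\mathcal J$.
3. $\lambda_i\bar u_i<\bar C_i:=m_i(\sum_k\theta_k)\inf G$, where $m_i$ is the decay exponent of the $i$-th component of the spot profile.

That theorem does not assert that the densities are nonnegative. Segregated states, in which the species concentrate at different points, are observed numerically in [1, Section 6], and their existence is left open.

The spot profiles solve Liouville systems. The nondegeneracy theory of Lin and Zhang [4, 5] for such systems assumes a symmetric invertible matrix. See [6] for a recent construction of bubbling solutions of Liouville systems.

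### 1.2 Definitions

For $\phi:\mathbb R^2\to\mathbb R^n$ put

$$m_i[\phi]=\frac1{2\pi}\sum_jb_{ij}\int\phi_j,\qquad \mathcal N_i[\phi](y)=-\frac1{2\pi}\sum_jb_{ij}\int\log|y-y'|\,\phi_j(y')\,dy'.$$

**Profiles.** A *cluster* is a nonempty set $S\subset\{1,\dots,n\}$ such that $(b_{ij})_{i,j\in S}$ has nonnegative entries and is irreducible. Singletons are clusters. For $\alpha\in(0,\infty)^S$, the *profile* $U^\alpha$ is the radial solution of

$$-\Delta\log U_i=\sum_{j\in S}b_{ij}U_j\quad\text{in }\mathbb R^2,\qquad U_i(0)=\alpha_i\qquad(i\in S),$$

with $U_i=0$ for $i\notin S$. It is *balanced* if

$$q_i(\alpha):=\int (U_i^\alpha)^2\Big/\int U_i^\alpha=\bar u_i\qquad(i\in S).$$

It is *essential* if $\alpha$ is an isolated solution of this system with nonzero Brouwer index. Lemma 2.3 shows that essential profiles exist for every $\bar u$ when $|S|\le2$, and for almost every $\bar u$ in general.

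**Patterns.** A *pattern* consists of $K\ge1$ spots. Spot $k$ is declared interior or boundary, and is given a cluster $S_k$ and a profile $U_k=(U_{ik})_i$. We call it an *own* spot of species $i$ if $i\in S_k$, and a *foreign* spot otherwise.

Let $\mathcal M$ be the manifold of configurations $\xi=(\xi_k)$ of distinct points, with $\xi_k\in\Omega$ or $\xi_k\in\partial\Omega$ as declared. Put

$$m_{ik}=m_i[U_k],\qquad W_i(x;\xi)=\sum_k\theta_km_{ik}G(x,\xi_k).$$

**The threshold.** Define

$$\Lambda_i(\xi)=\inf_\varphi\frac{\int_\Omega e^{W_i}|\nabla\varphi|^2}{\int_\Omega e^{W_i}\varphi^2}.\tag{1.2}$$

The infimum is over nonzero $\varphi\in C^1(\bar\Omega)$ that are constant near each spot and vanish near the own spots of species $i$. We call such $\varphi$ *admissible*. A quotient with infinite denominator is $0$.

**Locations.** Lemma 2.2 attaches weights $\beta_{ik}>0$, $i\in S_k$, to the profile $U_k$. Define a continuous vector field $F=(F_k)$ on $\mathcal M$ by

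$$F_k(\xi)=\sum_{i\in S_k}\beta_{ik}\nabla_x\big(W_i(x;\xi)+m_{ik}\log|x-\xi_k|\big)\big|_{x=\xi_k},$$

where the gradient is tangential at boundary spots. If all spots have the same profile, the symmetry of $G$ gives

$$F_k=\frac{\sum_i\beta_im_i}{2\theta_k}\nabla_{\xi_k}\mathcal J.\tag{1.3}$$

A compact set $\mathcal K\subset\mathcal M$ is *stable* if it has an open neighbourhood $\mathcal O\Subset\mathcal M$ with $F^{-1}(0)\cap\bar{\mathcal O}=\mathcal K$ and $\deg(F,\mathcal O,0)\neq0$.

A configuration $\xi$ is *pinned* if a finite group of isometries of $\Omega$ permutes the spots, preserving their profiles, and the stabilizer of each $\xi_k$ fixes no nonzero tangent vector at $\xi_k$. For a boundary spot, "tangent" means tangent to $\partial\Omega$.

### 1.3 New results

**Theorem 1 (existence).** Fix a pattern with essential profiles. Let $\mathcal K$ be a stable set or a single pinned configuration. Assume

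$$\lambda_i\bar u_i<\Lambda_i(\xi)\qquad\text{for all }i\text{ and all }\xi\in\mathcal K.\tag{1.4}$$

Then for all small $\varepsilon$, (1.1) has a smooth solution with every $u_i>0$ on $\bar\Omega$. There are constants $s,\vartheta,C>0$ and configurations $\xi^\varepsilon$ with $\operatorname{dist}(\xi^\varepsilon,\mathcal K)\to0$ such that, with $y_k=(x-\xi_k^\varepsilon)/\varepsilon$ and uniformly on $\bar\Omega$,

$$\Big|u_i-\sum_kU_{ik}(y_k)\Big|\le C\varepsilon^\vartheta\sum_k(1+|y_k|)^{-2-s},\tag{1.5}$$

$$\chi_iv_i=\sum_k\Big(\mathcal N_i[U_k](y_k)-m_{ik}\log\varepsilon+\theta_km_{ik}H(x,\xi_k^\varepsilon)\Big)+o(1).\tag{1.6}$$

**Theorem 2 (sharpness).** Fix a pattern, a configuration $\xi\in\mathcal M$ and a species $i$. Suppose that along a sequence $\varepsilon\to0$ there are solutions of (1.1) such that

- $u_i>0$, and $u_i\to0$ locally uniformly away from the own spots of species $i$;
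- $\chi_iv_i\to W_i(\cdot\,;\xi)$ locally uniformly away from all spots.

Then $\lambda_i\bar u_i\le\Lambda_i(\xi)$. In particular, if $\lambda_i\bar u_i>\Lambda_i(\xi)$ for some $i$, no positive solutions satisfy (1.5)–(1.6) with $\xi^\varepsilon\to\xi$.

**Proposition 3 (size of the threshold).**

(a) $\Lambda_i$ is finite. It is positive if and only if species $i$ has an own spot and $m_{ik}<2$ at each of its foreign spots.

(b) If every spot is an own spot of species $i$, then $\Lambda_i>\min W_i$. In the setting of [1], this gives $\Lambda_i>\bar C_i$.

(c) For one own spot at the centre of a disc of radius $R\ge2$, we have $\Lambda_i\ge c/(R^2\log R)$, whereas $\bar C_i\le Ce^{-R}$.

**Corollary 4 (positive matrices).** Let all $a_{ij}>0$. Give every spot the same essential profile, with $S=\{1,\dots,n\}$.

(a) Theorem 1 applies at every isolated critical point of $\mathcal J$ of nonzero index at which (1.4) holds. Condition (1.4) holds whenever $\lambda_i\bar u_i\le\bar C_i$ for all $i$.

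(b) Suppose $\Omega$ has at least two holes, and let the $\lambda_i>0$ be arbitrary. For every sufficiently large $K$ and all small $\varepsilon$, there is a positive solution with $K$ interior spots. The same holds in a disc, with $K$ equally spaced boundary spots.

**Corollary 5 (segregation).** Let $n=2$, and let $\Omega$ be symmetric about a line. Let $\xi_1\neq\xi_2$ be points of $\partial\Omega$ on that line, and take the balanced profiles for $S_1=\{1\}$ and $S_2=\{2\}$. If

$$2b_{21}<b_{11}\quad\text{and}\quad 2b_{12}<b_{22},\tag{1.7}$$

then $\Lambda_1,\Lambda_2>0$, and positive solutions with this pattern exist under (1.4). This includes all $a_{12},a_{21}\le0$. If (1.7) fails, no such family exists for any growth rates.

Thus assumption 1 of [1] reduces to positivity of the entries, assumption 2 becomes a degree condition, and assumption 3 is replaced by the sharp one. Corollary 5 answers the segregation question in smooth symmetric domains. I do not treat domains with corners or the case $\lambda_i\bar u_i=\Lambda_i$.

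**Method.** The profiles, the balance condition and the splitting into inner and outer unknowns follow [1, 2], but no result of those papers is used. We do not linearize the density equation. For a given potential we take its unique positive solution, as in the study of logistic equations with strong advection [7, 8]. We estimate this solution and then apply Leray–Schauder degree. Standard elliptic estimates are taken from [9], and degree theory from [10].

## 2. Profiles

Write $\langle y\rangle=1+|y|$ and $\|\phi\|_a=\sup\langle y\rangle^a|\phi|$. Let $0<s<1/10$, and let $X$ be the space of continuous $\phi:\mathbb R^2\to\mathbb R^n$ with $\|\phi\|_{2+s}<\infty$. Put

$$\Gamma_i[\phi](y)=\frac1{2\pi}\sum_jb_{ij}\int\log\frac{|y'|}{|y-y'|}\,\phi_j(y')\,dy'.$$

This is defined whenever $\|\phi\|_{1+s}<\infty$. On $X$ it equals $\mathcal N_i[\phi]-\mathcal N_i[\phi](0)$. Splitting the integrals at $|y'|=|y|/2$ gives

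$$|\nabla\Gamma_i[\phi]|\le C\|\phi\|_{1+s},\qquad \Big|\nabla\Gamma_i[\phi]+m_i[\phi]\frac y{\langle y\rangle^2}\Big|\le C\|\phi\|_{2+s}\langle y\rangle^{-1-s}.\tag{2.1}$$

Hence

$$\Gamma_i[\phi]=-m_i[\phi]\log\langle y\rangle+O(\|\phi\|_{2+s}).\tag{2.2}$$

Fix a smooth radial function $0\le\eta\le1$ with $\eta=1$ for $|y|\le1$ and $\eta=0$ for $|y|\ge2$. Put

$$Z(y)=y\,\eta(y),\qquad P\phi=\sum_i\int\phi_iZ\in\mathbb R^2.$$

**Lemma 2.1.** Each profile $U$ is defined on all of $\mathbb R^2$. For $i\in S$, the function $U_i$ is decreasing in $r=|y|$, and

$$\int U_i\le8\pi/b_{ii},\qquad m_i:=m_i[U]>2,\qquad U_i\asymp\langle y\rangle^{-m_i}.$$

*Proof.* Let $M_i(r)=\int_0^rU_i\,t\,dt$. Then $rU_i'=-U_i\sum_jb_{ij}M_j$, so $U_i$ decreases and the solution is global. Also $(r^2U_i)'\le M_i'(2-b_{ii}M_i)$. Hence $0<r^2U_i\le2M_i-b_{ii}M_i^2/2$, and so $M_i<4/b_{ii}$.

The quantity $rU_i'/U_i$ decreases to $-m_i$. Thus $U_i\ge c\langle y\rangle^{-m_i}$, and integrability forces $m_i>2$. Each $M_j$ then converges at a power rate, which gives the upper bound on $U_i$. ∎

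In the rest of this section, $s$ is so small that $m_i\ge2+4s$ for $i\in S$.

**Lemma 2.2.** Each profile $U$ has constants $\mu>0$ and $\beta_i>0$ ($i\in S$) with the following property. Let $\phi$ be continuous with $\|\phi\|_{1+s}<\infty$, let $t,\ell_i\in\mathbb R^2$, and suppose that for all $i$

$$\phi_i=U_i\psi_i,\qquad\psi_i=\Gamma_i[\phi]+t\cdot Z+\ell_i\cdot y.$$

Then $\mu t=-\sum_{i\in S}\beta_i\ell_i$. If moreover all $\ell_i=0$ and $P\phi=0$, then $\phi=0$.

*Proof.* For functions on $S\times(0,\infty)$ use the inner product $(f,g)_U=\sum_i\int_0^\infty f_ig_iU_i\,r\,dr$. For integers $h\ge1$ define

$$(\mathcal T_hf)_i(r)=\frac1{2h}\sum_{j\in S}b_{ij}\int_0^\infty\Big(\frac{\min(r,r')}{\max(r,r')}\Big)^hf_j(r')U_j(r')\,r'\,dr'.$$

These operators preserve positivity. They are Hilbert–Schmidt, because the kernels are bounded and the measure is finite. By irreducibility, a nonzero nonnegative fixed point of $\mathcal T_1$ or $\mathcal T_1^*$ is positive everywhere.

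Let $p_i=-U_i'/U_i=r^{-1}\sum_jb_{ij}M_j$. This function is positive and bounded, and integration by parts gives $\mathcal T_1p=p$. The Krein–Rutman theorem says that a compact positivity-preserving operator on $L^2$ with positive spectral radius has a nonnegative eigenfunction for that radius. Apply it to $\mathcal T_1^*$, and call the eigenfunction $p^*$. Pairing with $p$ shows that the eigenvalue is $1$. So $p^*=\mathcal T_1^*p^*>0$.

This equation shows that $p^*$ is bounded. It also improves a bound $p^*\le C\langle r\rangle^{-a}$ to $p^*\le C\langle r\rangle^{-\min(a+s,1)}$. After finitely many steps, $p^*\le C/\langle r\rangle$. We may therefore define

$$\beta_i=\int_0^\infty p_i^*U_i\,r^2dr,\qquad\mu=\sum_{i\in S}\int_0^\infty p_i^*U_i\,\eta\,r^2dr.$$

Let $f(r)$ be an angular cosine or sine coefficient of $(\psi_i)_{i\in S}$, of order $h$. By (2.1), $|f|\le Cr$, so $(p^*,|f|)_U<\infty$. The Fourier expansion of the logarithm gives $f=\mathcal T_hf$ for $h\ge2$. For $h=1$ it gives

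$$f_i=(\mathcal T_1f)_i+r\,(\eta\,t+\ell_i)\cdot e,$$

where $e=e_1$ for the cosine and $e=e_2$ for the sine. Pairing with $p^*$ proves the first assertion.

Now let all $\ell_i=0$, so that $t=0$. We consider each order in turn.

- For $h=0$, we have $f(0)=0$ and $rf_i'=-\sum_jb_{ij}\int_0^rU_jf_j\,r'dr'$. Hence $f=0$.
- For $h\ge2$, we have $|f|\le h^{-1}\mathcal T_1|f|$. Pairing with $p^*$ gives $f=0$.
- For $h=1$, pairing $|f|\le\mathcal T_1|f|$ with $p^*$ gives equality. So $f^+$ and $f^-$ are fixed points, and $f$ is zero or has one strict sign. Apply this to $f-cp$, with $c$ chosen so that one component vanishes somewhere. We get $f=cp$.

Thus $\phi=e\cdot\nabla U$ for some $e\in\mathbb R^2$. Then $P\phi=\frac e2\sum_i\int|y|\,\eta\,U_i'$, so $P\phi=0$ forces $e=0$. ∎

The case $h=1$ and the Fredholm alternative show that $p^*$ is unique up to a factor. That factor does not affect the zeros or the degree of $F$. If $(b_{ij})$ is symmetric, then $p^*=p$ and $\beta_i=\frac1\pi\int U_i$, as in the location formula of [4].

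**Lemma 2.3.** The map $\alpha\mapsto U^\alpha\in X$ is locally real analytic, and so $q$ is real analytic. Balanced profiles exist for every $\bar u$. For almost every $\bar u$, all of them are essential. If $|S|\le2$, an essential profile exists for every $\bar u$.

*Proof.* By (2.2), the map $\Phi\mapsto e^{\Gamma_i[\Phi]}$, $i\in S$, is analytic near a profile in the norm $\|\cdot\|_{2+s}$. Its values are $O(\langle y\rangle^{-2-2s})$ and equi-Lipschitz, so it is compact, and so is its derivative.

On radial functions, consider the map $\Phi\mapsto(\Phi_i-\alpha_ie^{\Gamma_i[\Phi]})_{i\in S}$. Its derivative at $U^\alpha$ is injective by Lemma 2.2, hence invertible. The analytic implicit function theorem and uniqueness for the radial initial value problem give the first assertion.

Clearly $0<q_i\le\alpha_i$. If $\alpha_i=\max_j\alpha_j$, then $U_i\ge\alpha_ie^{-C\alpha_ir^2}$. So $\int U_i^2\ge c\alpha_i$, and Lemma 2.1 gives $q_i\ge c'\alpha_i$. Therefore the solutions of

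$$tq(\alpha)+(1-t)\alpha=\bar u,\qquad0\le t\le1,$$

lie in a compact subset of $(0,\infty)^S$. Hence $q-\bar u$ has degree $1$. This proves existence, and Sard's theorem gives the statement for almost every $\bar u$.

If $S=\{i\}$, then $U_i=\alpha(1+b_{ii}\alpha r^2/8)^{-2}$ and $q=\alpha/3$. If $|S|=2$, note that $q$ is homogeneous of degree one, by scaling. Balanced profiles therefore correspond to the zeros of the analytic function $t\mapsto q_2(1,t)/q_1(1,t)-\bar u_2/\bar u_1$ on $(0,\infty)$. These zeros form a compact set, so there are finitely many. The indices of the balanced profiles sum to $1$, so one of them is nonzero. ∎

## 3. Charts and the threshold

### 3.1 Charts

For $\xi\in\Omega$ put $f_\xi(z)=\xi+z$.

For $\xi\in\partial\Omega$, the boundary component through $\xi$ bounds a simply connected region of the Riemann sphere containing $\Omega$. Let $f_\xi$ be the conformal map from the upper half-plane onto this region with

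$$f_\xi(0)=\xi,\qquad|f_\xi'(0)|=1,\qquad\partial_{z_1}|f_\xi'|(0)=0.$$

The last two conditions are achieved uniquely by composing with a map $z\mapsto az/(1+cz)$, $a>0$, $c\in\mathbb R$. Riemann maps of smooth domains are smooth up to the boundary, so $f_\xi(z)$ is smooth in $(\xi,z)$ for small $z$.

For configurations in a compact subset of $\mathcal M$, choose $r_0$ so small that the charts $|z|\le8r_0$ at the different spots are disjoint. Let $d(x)=|z|$ in these charts and $d=8r_0$ elsewhere.

**In a boundary chart, all functions are extended evenly in $z_2$.** Neumann problems then become equations on a full disc, with the terms that contain no derivative multiplied by $J=|f_{\xi_k}'|^2$. The extended $J$ is Lipschitz, and for small $r_0$

$$\tfrac12\le J\le2,\qquad J(0)=1,\qquad J(z)-J(-z)=O(|z|^2).\tag{3.1}$$

Let $E_k=\mathbb R^2$ for interior spots and $E_k=\mathbb Re_1$ for boundary spots. The charts identify the tangent spaces of $\mathcal M$ with $E=\prod_kE_k$.

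The function $R^*_{ik}=W_i\circ f_{\xi_k}+m_{ik}\log|z|$ satisfies $\Delta R_{ik}^*=JW_i$. So it belongs to $C^1$ and depends continuously on $\xi$ in that norm. At a boundary spot it is even in $z_2$, and $|f_{\xi_k}(z_1)-\xi_k|=|z_1|(1+O(z_1^2))$. Hence at every spot

$$F_k(\xi)=\sum_{i\in S_k}\beta_{ik}\nabla R^*_{ik}(0)\in E_k.\tag{3.2}$$

### 3.2 The logistic equation with a given potential

Let $V\in W^{2,p}(\Omega)$, $p>2$, with $\partial_{\mathbf n}V=0$. The substitution $u=e^Vw$ turns the density equation into

$$-\nabla\cdot(e^V\nabla w)=\lambda e^Vw(\bar u-u),\qquad\partial_{\mathbf n}w=0.\tag{3.3}$$

The constants $\bar ue^{-\max V}$ and $\bar ue^{-\min V}$ are a subsolution and a supersolution. So there is a positive $W^{2,p}$ solution between them. Testing (3.3) with $\zeta^2/w$ gives Picone's identity:

$$\int e^V|\zeta\nabla\log w-\nabla\zeta|^2=\int e^V|\nabla\zeta|^2-\lambda\int e^V(\bar u-u)\zeta^2.\tag{3.4}$$

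The positive solution is unique. Indeed, for two solutions $w,\tilde w$, use each as $\zeta$ in the identity for the other and add. This gives $\int e^{2V}(w-\tilde w)(w^2-\tilde w^2)\le0$.

### 3.3 Proof of Theorem 2

Use (3.4) with $V=\chi_iv_i$ and an admissible $\varphi$:

$$\lambda_i\int e^V(\bar u_i-u_i)\varphi^2\le\int e^V|\nabla\varphi|^2.$$

We have $u_i\to0$ uniformly on the support of $\varphi$, and $V\to W_i$ uniformly on the support of $\nabla\varphi$. Fatou's lemma gives $\lambda_i\bar u_i\int e^{W_i}\varphi^2\le\int e^{W_i}|\nabla\varphi|^2$. ∎

### 3.4 Proof of Proposition 3

Drop the index $i$. In chart $k$ we have $e^W\asymp|z|^{-m}$, where $m=m_{ik}$.

(a) Finiteness is clear. If there is no own spot, $\varphi=1$ gives $\Lambda=0$. If $m\ge2$ at a foreign spot, any admissible $\varphi$ equal to $1$ near that spot has infinite denominator.

In the remaining case, the divergence theorem gives, at each spot,

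$$(2-m)\int_{|z|<r_0}|z|^{-m}\varphi^2=r_0^{1-m}\int_{|z|=r_0}\varphi^2-2\int_{|z|<r_0}|z|^{-m}\varphi\,z\cdot\nabla\varphi.$$

Let $\mathcal Q$ be the numerator in (1.2). At an own spot $m>2$, so by Cauchy–Schwarz both integrals of $\varphi^2$ are at most $C\mathcal Q$. The Poincaré inequality with a trace term then gives $\|\varphi\|^2_{H^1(\{d>r_0\})}\le C\mathcal Q$. This controls the traces at the foreign spots, and the identity controls the weighted integrals there. So $\Lambda>0$.

(b) Put $\varphi=e^{-W}v$. Since $\Delta W=W$ away from the spots and $\partial_{\mathbf n}W=0$, the quotient in (1.2) equals

$$\int e^{-W}(|\nabla v|^2+Wv^2)\Big/\int e^{-W}v^2\ \ge\ \min W.$$

Suppose $\Lambda=\min W$, and take a minimizing sequence with $\int e^{-W}v^2=1$. Then $\int e^{-W}(|\nabla v|^2+(W-\min W)v^2)\to0$. Since $W\to+\infty$ at the spots, the part of $\int e^{-W}v^2$ near them tends to $0$. By Poincaré's inequality, so does the rest. This is a contradiction.

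(c) In terms of modified Bessel functions, $W=m\big(K_0(r)+K_1(R)I_0(r)/I_1(R)\big)$. So $\bar C\le W(R)=m/(RI_1(R))\le Ce^{-R}$. Also $e^W\asymp\max(1,r^{-m})$, uniformly for $R\ge2$. Cauchy–Schwarz along rays gives

$$\Lambda^{-1}\le\int_0^Rre^{W(r)}\int_0^re^{-W(t)}\frac{dt}t\,dr\le CR^2\log R.\qquad∎$$

## 4. The unknowns and the potential

Assume the hypotheses of Theorem 1. By Lemma 2.1 and Proposition 3(a), we can fix $s\in(0,1/10)$ with

$$m_{ik}\ge2+4s\quad(i\in S_k),\qquad m_{ik}\le2-4s\quad(i\notin S_k).$$

Put $\nu=2+2s$, and let $\eta_k=\eta(z/r_0)$ in chart $k$. In each chart we write $y=z/\varepsilon$, and regard a function of $z$ also as a function of $y$.

Let $X_k=X$ for an interior spot. For a boundary spot, let $X_k$ be the subspace of functions even in $y_2$. A *state* is

$$\omega=(\Phi,\tau,g)\in\mathcal X:=\prod_kX_k\times E\times C(\bar\Omega;\mathbb R^n).$$

The reference state is $\omega^*=((U_k)_k,0,0)$. Let $\mathcal D_\delta$ be the set of $(\omega,\xi)\in\mathcal X\times\mathcal M$ with $\|\omega-\omega^*\|\le\delta$ and $\operatorname{dist}(\xi,\mathcal K)\le\delta$. For such a pair define

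$$\rho=g+\varepsilon^{-2}\sum_k\eta_k\Phi_k(z/\varepsilon),\qquad\tilde V_i=(1-\Delta)^{-1}\sum_jb_{ij}\rho_j,\qquad V_i=\tilde V_i+\sum_k\tau_k\cdot Z(z/\varepsilon),$$

where the inverse is taken with Neumann conditions. Let $u_i=e^{V_i}w_i$ be the positive solution of (3.3) with data $V_i,\lambda_i,\bar u_i$.

If $\rho=\varepsilon^{-2}u$ and $\tau=0$, then $u_i$ and $v_i=V_i/\chi_i$ solve (1.1), and they are smooth by elliptic regularity.

For $i\in S_k$ put

$$\mathcal E_{ik}=\exp(\Gamma_i[\Phi_k]+\tau_k\cdot Z),\qquad A_{ik}(\omega)=\bar u_i\int\mathcal E_{ik}\Big/\int\mathcal E_{ik}^2.$$

For $i\notin S_k$, every term containing $\mathcal E_{ik}$ is read as $0$. By (2.2), for small $\delta$ and $i\in S_k$,

$$\mathcal E_{ik}\asymp\langle y\rangle^{-m_i[\Phi_k]},\qquad m_i[\Phi_k]\ge\nu,\qquad A_{ik}\asymp1.\tag{4.1}$$

From now on, constants are uniform over $\mathcal D_\delta$ for all small $\delta$ and $\varepsilon$.

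Put $\Psi_k=J\eta_k\Phi_k$, a function of $y$. Define $R_{ik}$ in chart $k$ by

$$V_i=\mathcal N_i[\Psi_k](y)-m_i[\Psi_k]\log\varepsilon+\tau_k\cdot Z(y)+R_{ik}(z).\tag{4.2}$$

**Lemma 4.1.**

(a) $R_{ik}$ is bounded in $C^{1,1/2}(|z|\le7r_0)$. For each fixed $r>0$, $V_i$ is bounded in $C^{1,1/2}(\{d\ge r\})$. Also $|\nabla V_i|\le C/(\varepsilon+d)$.

(b) There are $L\ge2$ and $r_1\in(0,r_0)$ such that $|z\cdot\nabla V_i+m_{ik}|\le s$ for $L\varepsilon\le|z|\le r_1$.

(c) For $i\in S_k$ and $|z|\le7r_0$, we have $|V_i-V_i(0)-\log\mathcal E_{ik}|\le C\varepsilon|y|$.

(d) If $\varepsilon\to0$, $\omega\to\omega^*$ and $\xi\to\xi^*$, then $V_i\to W_i(\cdot\,;\xi^*)$ in $C^1_{\rm loc}$ away from the spots, and $R_{ik}\to R^*_{ik}$ in $C^1(|z|\le7r_0)$.

*Proof.* The density $\rho$ is bounded in $L^1(\Omega)$ and in $L^\infty(\{d\ge r\})$. So $\tilde V_i$ and $R_{ik}$ are bounded in every $L^p$, $p<\infty$. Moreover $\Delta R_{ik}=J(\tilde V_i-\sum_jb_{ij}g_j)$. Local $W^{2,p}$ estimates and (2.1) give (a).

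We have $|\Psi_k-\Phi_k|\le C\min(1,\varepsilon|y|)\langle y\rangle^{-2-s}$. Hence $m_i[\Psi_k]=m_{ik}+O(\delta+\varepsilon^s)$. For $|y|\ge2$, (2.1) gives

$$z\cdot\nabla V_i=-m_i[\Psi_k]+O(\langle y\rangle^{-s}+|z|),$$

which proves (b). Also $\|\Psi_k-\Phi_k\|_{1+s}\le C\varepsilon$, so (2.1) and (a) give (c).

In (d), $\sum_jb_{ij}\rho_j$ converges weakly to $\sum_k\theta_km_{ik}\delta_{\xi_k^*}$. This identifies the limits, and (a) gives compactness. ∎

## 5. Estimates for the density

The next lemma is where the threshold enters the construction.

**Lemma 5.1.** For small $\delta$ and $\varepsilon$,

$$u_i\le C(1+d/\varepsilon)^{-\nu}\quad\text{in }\Omega.\tag{5.1}$$

In chart $k$, for $|z|\le7r_0$,

$$u_i\le Ce^{V_i-V_i(0)}+C\varepsilon^\nu(\varepsilon+|z|)^{-3s}\qquad\text{if }i\in S_k,\tag{5.2}$$

$$w_i\le C\varepsilon^\nu,\qquad e^{V_i}\le C(\varepsilon+|z|)^{s-2}\qquad\text{if }i\notin S_k.\tag{5.3}$$

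*Proof.* Drop the index $i$, and write $\kappa=\lambda\bar u$ and $r=|z|$. In each chart,

$$\mathcal Lw:=-\Delta w-\nabla V\cdot\nabla w-\kappa Jw\le0.$$

Let $M$ be the maximum of $u$ over the discs $r\le L\varepsilon$ at the own spots. Let $N$ be its maximum over $\{d\ge r_1\}$. In Steps 1 and 2 we decrease $r_1$, independently of $\delta$ and $\varepsilon$. Recall that $\mathcal L$ satisfies the comparison principle on any region where it has a strictly positive supersolution.

*Step 1: own spots.* Let $m=m_{ik}$ and $p=m-2s$. If $r_1$ is small, Lemma 4.1(b) gives, on $L\varepsilon\le r\le r_1$,

$$\mathcal Lr^p\ge(ps-2\kappa r^2)r^{p-2}>0,\qquad\mathcal L(1+r)\ge\frac{m-s-1}r-2\kappa(1+r)>0.$$

So $w\le CMe^{-V(0)}+CNr^p$ on this annulus. Lemma 4.1 also gives $e^V\le Cr^{-m-s}$ there. Hence

$$u\le CMe^{V-V(0)}+CN(\varepsilon+r)^{-3s}\qquad(r\le7r_0),\tag{5.4}$$

the bound being immediate outside the annulus. By (4.1) and Lemma 4.1(c), $e^{V-V(0)}\le C\langle y\rangle^{-\nu}$.

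*Step 2: foreign spots.* Here $\partial_rV\ge-b(r)$ for $r\le r_1$, where $b=C/\varepsilon$ for $r<L\varepsilon$ and $b=(2-s)/r$ otherwise. Integrating gives the bound on $e^V$ in (5.3). Put

$$a(r)=\frac1r\int_0^rt\exp\Big(\int_t^rb\Big)dt.$$

Then $a'+a/r-ab=1$ and $0\le a\le e^{CL}r/s$. The function $h=2-5\kappa\int_0^ra$ belongs to $W^{2,\infty}$. For small $r_1$ it satisfies $1\le h\le2$ and $\mathcal Lh\ge5\kappa-4\kappa>0$ on $r\le r_1$. Comparison gives

$$w\le CN\qquad(r\le7r_0).\tag{5.5}$$

*Step 3: $N\le CM\varepsilon^\nu$.* Suppose this fails for arbitrarily small $\delta$ and $\varepsilon$. Then there is a sequence with $\varepsilon\to0$, $\omega\to\omega^*$, $\xi\to\xi^*\in\mathcal K$ and $M\varepsilon^\nu/N\to0$. Write $W=W_i(\cdot\,;\xi^*)$.

Integrating (3.3) gives $\int u^2=\bar u\int u$, so $\int u^2\le\bar u^2|\Omega|$. By the local maximum principle, $u$ is locally bounded away from the spots. So is $w/N$, by (5.4) and (5.5). Elliptic estimates give a subsequence with $w/N\to\hat w$ in $C^1_{\rm loc}$ away from the spots. The definition of $N$ gives $\hat w\not\equiv0$.

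Near an own spot, (5.4) gives $e^W\hat w\le Cr^{-3s}$, and hence $e^W\hat w^2\le Cr^{m-6s}$. Near a foreign spot, $e^V(w/N)^2\le Cr^{s-2}$, which is uniformly integrable. In particular $0<\int e^W\hat w^2<\infty$.

Let $\zeta_t=1-\sum_{k\text{ own}}\eta(z/t)$, using the charts at $\xi^*$. Testing (3.3) with $\zeta_t^2w$ gives

$$\int e^V|\nabla(\zeta_tw)|^2\le\int e^Vw^2(\kappa\zeta_t^2+|\nabla\zeta_t|^2).$$

Divide by $N^2$ and pass to the limit. With $\psi=\zeta_t\hat w$ we obtain

$$\int e^W|\nabla\psi|^2\le\kappa\int e^W\psi^2+Ct^{2-2s}.\tag{5.6}$$

To make $\psi$ admissible, replace it near each foreign spot by $\psi+\eta(z/t')(\bar\psi-\psi)$, where $\bar\psi$ is its mean on $t'<r<2t'$. By Poincaré's inequality on this annulus, the energy changes by at most $C\int_{r<2t'}e^W|\nabla\psi|^2$. This tends to $0$ with $t'$. By (1.2) and Fatou's lemma, the left side of (5.6) is therefore at least $\Lambda_i(\xi^*)\int e^W\psi^2$. Letting $t\to0$ gives $\Lambda_i(\xi^*)\le\kappa$, contrary to (1.4).

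*Step 4: $M\le C$.* Steps 1–3 give $u\le CM(1+d/\varepsilon)^{-\nu}$ in $\Omega$. On the discs $r<2L\varepsilon$ we have $\varepsilon|\nabla V|\le C$. The local maximum principle there gives

$$M^2\varepsilon^2\le C\int u^2=C\bar u\int u\le CM\varepsilon^2.$$

So $M\le C$ and $N\le C\varepsilon^\nu$, and the lemma follows. ∎

**Lemma 5.2.** For all $i$ and $k$,

$$\|\eta_ku_i-A_{ik}\mathcal E_{ik}\|_{2+s}\le C\varepsilon^{s/2},\tag{5.7}$$

$$u_i|\nabla_y\log w_i|\le C\varepsilon^{1+s/4}\langle y\rangle^{-2-s}\qquad(|z|\le2r_0).\tag{5.8}$$

*Proof.* Drop the indices. We use repeatedly that $\varepsilon\langle y\rangle\le C$ in the chart. Put

$$\zeta=\eta(z/3r_0),\qquad\mathcal I=\int_{|z|<3r_0}e^V|\nabla\log w|^2.$$

The integral $\mathcal I$ has the same value in the variables $z$ and $y$.

Let $|z|\le2r_0$. On the ball of radius $\langle y\rangle/4$ about $y$ we have

$$\Delta_yw+\nabla_yV\cdot\nabla_yw=O(\varepsilon^2)w,\qquad|\nabla_yV|\le C/\langle y\rangle.$$

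Apply Harnack's inequality, and then the interior gradient estimate both to $w$ and to $w$ minus its mean. With Poincaré's inequality this gives

$$|\nabla_y\log w|\le\frac C{\langle y\rangle},\qquad|\nabla_y\log w|\le\frac{Ce^{-V/2}\mathcal I^{1/2}}{\langle y\rangle}+C\varepsilon^2\langle y\rangle.\tag{5.9}$$

By (5.1), the last term satisfies $u\,\varepsilon^2\langle y\rangle\le C\varepsilon^{1+s}\langle y\rangle^{-2-s}$.

*Foreign spots.* By (5.3), $u\le C\varepsilon^{3s}\langle y\rangle^{s-2}\le C\varepsilon^s\langle y\rangle^{-2-s}$. This proves (5.7).

Since $u$ is bounded and $e^V$ is bounded in $L^1$ on the chart, (3.4) gives $\mathcal I\le C$. Also

$$ue^{-V/2}=we^{V/2}\le C\varepsilon^{1+2s}\langle y\rangle^{-1}\le C\varepsilon^{1+s}\langle y\rangle^{-1-s}.$$

So (5.9) gives (5.8).

*Own spots.* Put $D=\varepsilon^{-2}e^{-V(0)}\mathcal I$. Lemma 4.1(c) at $|z|=r_0$ gives $e^{-V(0)}\le C\varepsilon^\nu$. So (3.4) yields

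$$0\le D\le C\varepsilon^{2s}-\lambda\int J\zeta^2e^{V-V(0)}(\bar u-u)\,dy.\tag{5.10}$$

In particular $D\le C$. Multiply the first term of (5.2) by the second bound in (5.9), and the second term of (5.2) by the first bound. Since $e^{(V-V(0))/2}\le C\langle y\rangle^{-1-s}$, we get

$$e^V|\nabla_yw|=u|\nabla_y\log w|\le C\varepsilon(D^{1/2}+\varepsilon^s)\langle y\rangle^{-2-s}.\tag{5.11}$$

Let $c=u(0)$. For $|y'|\le|y|$, (4.1) and Lemma 4.1(c) give $e^{V(y)-V(y')}\le C(\langle y'\rangle/\langle y\rangle)^\nu$. Integrating (5.11) along a ray therefore gives

$$|u-ce^{V-V(0)}|\le C\varepsilon\langle y\rangle^{-1-s}.$$

Together with Lemma 4.1(c) and (5.1), this shows

$$|u-c\,\mathcal E|\le C\min\{\varepsilon\langle y\rangle^{-1-s},\langle y\rangle^{-\nu}\}\le C\varepsilon^{s/2}\langle y\rangle^{-2-s}\qquad(|z|\le2r_0).\tag{5.12}$$

For $|z|\ge r_0$, both $u$ and $\mathcal E$ are $O(\varepsilon^s\langle y\rangle^{-2-s})$.

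It remains to identify $c$. Inserting (5.12) into (5.10) gives

$$0\le D\le\lambda(c-A)\int\mathcal E^2+C\varepsilon^{s/2}.\tag{5.13}$$

So $c\ge A/2$ for small $\varepsilon$. Testing the equation for $u$ with $\zeta$ gives

$$\lambda\int J\zeta u(\bar u-u)\,dz=-\int u(\Delta\zeta+\nabla V\cdot\nabla\zeta)\,dz=O(\varepsilon^\nu).$$

By (5.12), this means $c(A-c)\int\mathcal E^2=O(\varepsilon^{s/2})$. Hence $c=A+O(\varepsilon^{s/2})$, which proves (5.7). Now (5.13) gives $D\le C\varepsilon^{s/2}$, and (5.11) gives (5.8). ∎

## 6. The location equation

The force on a spot appears at order $\varepsilon$, below the error in (5.7). We recover it by estimating the odd part of the density separately. Let $\mu_k$ be the constant of Lemma 2.2 for $U_k$.

**Lemma 6.1.** Consider a sequence with $\varepsilon\to0$, $(\omega,\xi)\in\mathcal D_\delta$, $\omega\to\omega^*$ and $\xi\to\xi^*$. Suppose that $\Phi_k=\eta_ku$ and $P\Phi_k=0$. Then

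$$-\mu_k\tau_k/\varepsilon\to F_k(\xi^*).$$

*Proof.* Drop the index $k$. Let $f^e$ and $f^o$ denote the even and odd parts of $f$ under $y\mapsto-y$. Since $\Psi_i=\eta_k^2Je^{V_i}w_i$ and $\eta_k$ is even,

$$\Psi_i^o=\Psi_i^e\tanh\big(V_i^o+(\log w_i)^o+(\log J)^o\big).$$

By (5.1), $\Psi_i^e\le C\langle y\rangle^{-\nu}$. By (5.9) and Lemma 4.1(a), the values of $u_i$ on each circle about the origin are comparable. Integrating (5.8) along a half-circle therefore gives

$$\Psi_i^e|(\log w_i)^o|\le C\varepsilon^{1+s/4}\langle y\rangle^{-1-s}.$$

By (3.1), $\Psi_i^e|(\log J)^o|\le C\varepsilon^2\langle y\rangle^{-2s}\le C\varepsilon^{1+s}\langle y\rangle^{-1-s}$ on the support of $\Psi$. Hence

$$\|\Psi_i^o-\Psi_i^e\tanh V_i^o\|_{1+s}=o(\varepsilon).\tag{6.1}$$

Put $\sigma=\varepsilon+|\tau|+\|\Psi^o\|_{1+s}$, which tends to $0$. By (4.2),

$$V_i^o=\Gamma_i[\Psi^o]+\tau\cdot Z+R_i^o(\varepsilon y).$$

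So $|\nabla_yV_i^o|\le C\sigma$, by (2.1) and Lemma 4.1(a). Along a subsequence, $V_i^o/\sigma\to\psi_i$ locally uniformly, $\tau/\sigma\to t$, and $\varepsilon/\sigma\to c$.

We have $|\Psi_i^e\tanh V_i^o|\le C\sigma\langle y\rangle^{-1-2s}$, and $\Psi^e\to U$ locally uniformly. So (6.1) shows that $\Psi_i^o/\sigma\to\phi_i:=U_i\psi_i$ in the norm $\|\cdot\|_{1+s}$. By Lemma 4.1(d),

$$\psi_i=\Gamma_i[\phi]+t\cdot Z+c\,\nabla R_i^*(0)\cdot y,\qquad c+|t|+\|\phi\|_{1+s}=1.$$

On the support of $Z$ we have $\Phi=\Psi/J$, so $\Phi^o=\Psi^o+o(\sigma)$ there by (3.1). Since $P\Phi^o=P\Phi=0$, it follows that $P\phi=0$.

If $c=0$, Lemma 2.2 gives $t=0$ and $\phi=0$, which contradicts the normalization. So $c>0$. Lemma 2.2 and (3.2) now give $-\mu\tau/\varepsilon\to-\mu t/c=F_k(\xi^*)$. The limit does not depend on the subsequence. ∎

## 7. Proof of Theorem 1

### 7.1 The equations

Let $\alpha=(\alpha_{ik})_{i\in S_k}$, and let $\alpha^*$ correspond to the given profiles. Define two maps with values in $\mathcal X$:

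$$\mathcal F(\omega,\alpha)=\big((\Phi_{ik}-\alpha_{ik}\mathcal E_{ik}),\ (P\Phi_k),\ g\big),$$

$$Q_\varepsilon(\omega,\xi)=\Big((\eta_ku_i-A_{ik}\mathcal E_{ik}),\ 0,\ \varepsilon^{-2}\big(1-\textstyle\sum_k\eta_k^2\big)u\Big).$$

We solve

$$\mathcal F(\omega,\alpha)=Q_\varepsilon(\omega,\xi),\qquad\alpha=A(\omega),\qquad\tau=0.\tag{7.1}$$

The first two equations give $\Phi_k=\eta_ku$, $P\Phi_k=0$ and $\rho=\varepsilon^{-2}u$. So a solution of (7.1) yields a positive solution of (1.1).

For fixed $\varepsilon$, the map $Q_\varepsilon$ is continuous and compact. This follows from $W^{2,p}$ estimates and from the two-sided bounds and uniqueness in Section 3.2. By (5.1) and (5.7),

$$\|Q_\varepsilon\|\le C\varepsilon^{s/2}\quad\text{on }\mathcal D_\delta.\tag{7.2}$$

As in Lemma 2.3, $\mathcal F$ is analytic and $\omega-\mathcal F(\omega,\alpha)$ is compact. The derivative $D_\omega\mathcal F(\omega^*,\alpha^*)$ is

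$$(\phi,t,g)\mapsto\big((\phi_{ik}-U_{ik}(\Gamma_i[\phi_k]+t_k\cdot Z)),\ (P\phi_k),\ g\big).$$

It is injective by Lemma 2.2, hence invertible.

Put $\omega(\alpha)=((U^{\alpha_k})_k,0,0)$. Then $\mathcal F(\omega(\alpha),\alpha)=0$, and

$$\alpha_{ik}-A_{ik}(\omega(\alpha))=\frac{\alpha_{ik}}{q_i(\alpha_k)}\big(q_i(\alpha_k)-\bar u_i\big).\tag{7.3}$$

Since the profiles are essential, $\alpha^*$ is an isolated zero of (7.3) with nonzero index.

Fix a small $\delta$, and then a small ball $\mathcal A$ about $\alpha^*$, with the following properties. The point $\alpha^*$ is the only zero of (7.3) in $\bar{\mathcal A}$. For $\alpha\in\bar{\mathcal A}$ we have $\|\omega(\alpha)-\omega^*\|\le\delta/2$ and

$$\|\mathcal F(\omega,\alpha)\|\ge c\|\omega-\omega(\alpha)\|\qquad\text{for }\|\omega-\omega^*\|\le\delta.\tag{7.4}$$

### 7.2 Stable sets

Let $\mathcal O_\delta=\{\operatorname{dist}(\xi,\mathcal K)<\delta\}$. By excision, $\deg(F,\mathcal O_\delta,0)\ne0$. We compute Leray–Schauder degrees on

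$$\mathcal W=\{\|\omega-\omega^*\|<\delta\}\times\mathcal A\times\mathcal O_\delta.$$

To regard $\mathcal W$ as an open subset of a Banach space, give each boundary spot a normal coordinate and add the equation that this coordinate vanishes. All the maps below are then compact perturbations of the identity.

For $0\le t\le1$ consider

$$\begin{aligned}
\mathcal H^1_t&=\big(\mathcal F-Q_\varepsilon,\ \ \alpha-A(\omega),\ \ (tF_k(\xi)-(1-t)\mu_k\tau_k/\varepsilon)_k\big),\\
\mathcal H^2_t&=\big(\mathcal F-(1-t)Q_\varepsilon,\ \ \alpha-A((1-t)\omega+t\,\omega(\alpha)),\ \ F(\xi)\big),\\
\mathcal H^3_t&=\big(\mathcal F(\omega,(1-t)\alpha+t\alpha^*),\ \ \alpha-A(\omega(\alpha)),\ \ F(\xi)\big).
\end{aligned}$$

These homotopies join end to end, and the zeros of $\mathcal H_0^1$ are the solutions of (7.1).

Take any sequence of zeros of $\mathcal H^1_t$ or $\mathcal H_t^2$ in $\bar{\mathcal W}$ with $\varepsilon\to0$, allowing $t$ to vary. The map $A$ is Lipschitz, so (7.2) and (7.4) give

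$$\|\omega-\omega(\alpha)\|+|\alpha-A(\omega(\alpha))|\le C\varepsilon^{s/2}.\tag{7.5}$$

Hence $\alpha\to\alpha^*$ and $\omega\to\omega^*$. For $\mathcal H^2_t$ we have $F(\xi)=0$. For $\mathcal H^1_t$, Lemma 6.1 applies and gives $F(\xi)\to0$. In both cases $\operatorname{dist}(\xi,\mathcal K)\to0$. So for small $\varepsilon$ neither homotopy vanishes on $\partial\mathcal W$.

The zero set of $\mathcal H_t^3$ is $\{\omega^*\}\times\{\alpha^*\}\times\mathcal K$, which also avoids $\partial\mathcal W$.

Finally, $\mathcal H^3_1$ is a product of three maps. Their degrees are $\pm1$, the index of (7.3), and $\deg(F,\mathcal O_\delta,0)$. All three are nonzero. So (7.1) has a solution for every small $\varepsilon$. It satisfies (7.5), and its configuration $\xi^\varepsilon$ satisfies $\operatorname{dist}(\xi^\varepsilon,\mathcal K)\to0$.

### 7.3 Pinned configurations

Keep $\xi$ fixed. The normalized charts are unique, so each symmetry acts between charts by an orthogonal map of $z$. The group therefore acts linearly on $\mathcal X$ and on $\alpha$, and the maps $\mathcal F$, $Q_\varepsilon$ and $A$ are equivariant.

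Restrict to invariant $\omega$ and $\alpha$. Since $\xi$ is pinned, every invariant state has $\tau=0$. The derivative $D_\omega\mathcal F(\omega^*,\alpha^*)$ remains invertible on invariant states. The index of (7.3) becomes the product of the indices of the profiles, one for each orbit of spots, so it is nonzero. The homotopies $\mathcal H^2$ and $\mathcal H^3$, without their last component, now give a solution of (7.1) satisfying (7.5).

### 7.4 The expansions

We use the Łojasiewicz inequality [11]: if a real analytic map $f$ has an isolated zero $\alpha^*$, then $|\alpha-\alpha^*|\le C|f(\alpha)|^{a}$ near $\alpha^*$, for some $a>0$. Apply it to (7.3). With (7.5), and with $\|\Psi_k-\Phi_k\|_{2+s}\le C\varepsilon^s$ from (5.1), we get

$$\|\Phi_k-U_k\|_{2+s}+\|\Psi_k-U_k\|_{2+s}\le C\varepsilon^\vartheta\tag{7.6}$$

for some $\vartheta\in(0,s/2]$.

For $|z|\le r_0$ we have $u=\Phi_k$ and $|y_k|=|y|(1+O(|z|))$. So

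$$|U_k(y)-U_k(y_k)|\le C|z|\langle y\rangle^{-\nu}\le C\varepsilon^s\langle y\rangle^{-2-s}.$$

Each $U_l(y_l)$ is $O(\varepsilon^\nu)$ outside the disc $|z|\le r_0$ of its own chart, and $u=O(\varepsilon^\nu)$ on $\{d\ge r_0\}$. This proves (1.5).

For (1.6), write $\mathcal N_i[U_k](y)=-m_{ik}\log|y|+h_{ik}(|y|)$. Since $U_k$ is radial, $h_{ik}(r)\to0$ as $r\to\infty$ and $|rh_{ik}'(r)|\le C\langle r\rangle^{-s}$. The sum in (1.6) equals $W_i(x;\xi^\varepsilon)+\sum_kh_{ik}(|y_k|)$.

On $\{d\ge r_0\}$, (1.6) thus follows from Lemma 4.1(d). In chart $k$, use (4.2), (7.6), Lemma 4.1(d) and $\varepsilon^\vartheta\log\varepsilon\to0$ to get

$$V_i=W_i(x;\xi^\varepsilon)+h_{ik}(|y|)+o(1).$$

Finally, $|h_{ik}(|y|)-h_{ik}(|y_k|)|\le C|z|\langle y\rangle^{-s}\le C\varepsilon^s$. This proves (1.6). ∎

## 8. Proofs of the corollaries

**Proof of Corollary 4.** Part (a) follows from (1.3) and Proposition 3(b).

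For (b), Proposition 3(b) gives $\Lambda_i>\pi Km_i\inf G$. So (1.4) holds on all of $\mathcal M$ when $K$ is large. In a disc, equally spaced boundary points are pinned by the dihedral group, and Theorem 1 applies.

Now let $\Omega$ have at least two holes, and let all spots be interior. We show that the whole critical set of $\mathcal J$ is stable. In a fixed boundary chart $f$,

$$G(f(z),f(z'))=-\frac1{2\pi}\log|z-z'|-\frac1{2\pi}\log|z-\bar z'|+\tilde H(z,z').$$

The function $\tilde H$ is symmetric and, after reflection, satisfies $\Delta_z\tilde H=JG$. So its gradient is bounded near the origin. In an interior chart the same holds without the second logarithm. It follows that $\mathcal J\to+\infty$ when points collide or approach $\partial\Omega$.

Suppose a sequence of critical points leaves every compact subset of $\mathcal M$. Along a subsequence all the points converge, and some limit $x_0$ either lies on $\partial\Omega$ or is shared by two points. In the chart at $x_0$, dilate the points tending to $x_0$ by $z_k\mapsto tz_k$, and differentiate $\mathcal J$ at $t=1$. The logarithms contribute a fixed negative constant, and all other terms contribute $o(1)$. This contradicts criticality, so the critical set is compact.

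A large sublevel set of $\mathcal J$ is therefore a compact deformation retract of $\mathcal M$, and $\nabla\mathcal J$ points outward on its boundary. By the Poincaré–Hopf theorem, the degree of $\nabla\mathcal J$ on this set is the Euler characteristic $e(\mathcal M)$. Forgetting the last point is a fibration whose fibre is $\Omega$ minus $K-1$ points [12]. By induction,

$$e(\mathcal M)=\prod_{j=0}^{K-1}\big(e(\Omega)-j\big).$$

This is nonzero because $e(\Omega)\le-1$. By (1.3), the critical set is stable, and Theorem 1 applies. ∎

**Proof of Corollary 5.** The reflection fixes $\xi_1$ and $\xi_2$ and reverses the tangent to $\partial\Omega$ at each. So the configuration is pinned. The one-species balanced profiles are essential and have $\int U_{kk}=8\pi/b_{kk}$. Hence $m_{21}=4b_{21}/b_{11}$ and $m_{12}=4b_{12}/b_{22}$. By Proposition 3(a), both thresholds are positive exactly when (1.7) holds. Theorems 1 and 2 give the two assertions. ∎
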